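\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Bo}{\mathcal{B}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}

\begin{document}
\title[Confluence to multisums]{On the confluence of convergent solutions of nonlinear $q$-difference equations to multisums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nonlinear analytic differential equations at an irregular singular point, together with their deformations by the Jackson derivative with $0<q<1$. We prove that, as $q\to1$, the convergent power series solution of the deformed equation tends to the multisum of the divergent solution in every non-singular direction. The number of levels is arbitrary, and the error is $O(1-q)$ for smooth deformations. The main tool is a family of norms, built from $q$-factorial sequences, in which all estimates are uniform in $q$.
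\end{abstract}

\maketitle

\section{Introduction}
This paper is about a confluence problem. We want to obtain the multisum of a divergent formal solution of an analytic differential equation as the limit, for $q\to1^-$, of convergent solutions of $q$-difference equations. We work with systems
\begin{equation}\label{eq:sys}
X(x)\,\theta_qy=A_qy+xG_q(x,y),\qquad y(0)=0,
\end{equation}
and with scalar equations
\begin{equation}\label{eq:scalar}
F_q(x,y,\theta_qy,\dots,\theta_q^ny)=0.
\end{equation}
Here $X(x)=\mathrm{diag}(x^{\ell_1},\dots,x^{\ell_n})$ with integers $\ell_\nu\geq0$, $A_q$ is a constant matrix, $G_q$ and $F_q$ are holomorphic at the origin, and
\[
\theta_qy(x):=xD_qy(x)=\frac{y(x)-y(qx)}{1-q}\quad(0<q<1),\qquad \theta_1y(x):=xy'(x).
\]
For $q=1$ a formal solution usually diverges, and it is multisummable by Braaksma's theorem \cite{Br,RS}. For $q<1$ the formal solutions considered here converge (compare \cite{Z}), but in general on discs which shrink to a point as $q\to1$. The question is whether their sums continue to a fixed sector and tend there to the multisum.

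Confluence at regular singular points of linear systems was established by Sauloy \cite{S}. The question above goes back to Di Vizio and Zhang \cite{DZ}. They answered it for the Euler series and for $1$-summable solutions of generic linear equations, where the Borel transform satisfies a Fuchsian equation with non-resonant exponents at infinity. Dreyfus \cite{D1} treated linear equations with several levels in the other regime, $q>1$, in which the deformed series diverge and have to be resummed. In \cite{D2} he constructed deformations of bases of solutions for linear equations whose Newton polygon has simple slopes. As far as we know, the question for $q<1$ has remained open for general linear equations with several levels, and for nonlinear equations even with one level.

We give an affirmative answer for nonlinear equations with any number of levels (Theorems \ref{th:main} and \ref{th:scalar}). The characteristic roots may be multiple or resonant. The result applies to every divergent formal power series solution of a scalar analytic equation, and the sectors of convergence cannot in general cross a singular direction. We do not consider $q>1$ or complex $q$.

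The equation with $q<1$ is an implicit Euler scheme on a geometric mesh, but the usual stability argument fails. For $x\theta_qy=y-x$ each step multiplies an error by $(1-(1-q)/x)^{-1}$. On a ray with $|\arg x|<\pi/2$ these factors accumulate to $e^{c/(1-q)}$.

Our starting point is an idea of Ichinobe and Michalik \cite{IM}. They proved that the sequence $([m]_q!)_{m\geq0}$ preserves summability, because division and multiplication of Taylor coefficients by $[m]_q!$ are superpositions of dilations \cite[Lemmas 2 and 3]{IM}. They used this to replace $D_q$ by a shift of coefficients. Their $q$ is fixed, and the constant in the estimate for the division grows exponentially in $1/(1-q)$. We introduce one such multiplier for each level, and we never estimate the division. Instead we use three operations whose kernels are \emph{positive}: the inverse multiplier, the passage from one level to the next, and the convolution which corresponds to the product of functions. They give algebra norms in which the linear part of (\ref{eq:sys}) has an inverse bounded uniformly in $q$.

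The level-by-level strategy is that of Braaksma \cite{Br}, and the norms are modelled on the weighted $L^1$ convolution norms used by Costin \cite{C}. The $q$-Borel transform of level one appears in \cite{DZ}, and a different $q$-convolution, for $q>1$, in \cite{T}. We do not use Braaksma's theorem. The multisummability of the limit series comes out of the proof.

Sections \ref{sec:not}--\ref{sec:multi} contain notation and background. The multipliers are introduced in Section \ref{sec:borel} and the norms in Section \ref{sec:norms}. Section \ref{sec:lin} deals with the linear equation. In Section \ref{sec:main} we prove the main theorem for (\ref{eq:sys}), and in Section \ref{sec:scalar} we apply it to (\ref{eq:scalar}).

\section{Notation}\label{sec:not}
For an open interval $I$ of length less than $2\pi$ and $0<\rho\leq\infty$ we put
\[
S(I,\rho):=\{te^{i\vartheta}\colon 0<t<\rho,\ \vartheta\in I\},\qquad S(I):=S(I,\infty).
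\]
We write $S(I',\rho')\Subset S(I,\rho)$ if $\overline{I'}\subset I$ and $\rho'<\rho$. The disc $\{|x|<\rho\}$ is $D_\rho$, and $\Oo(U)$ is the space of holomorphic functions on $U$. Vectors carry the $\ell^1$ norm, and matrices the corresponding operator norm. The Taylor coefficients of $f$ are $f_m$, and its components are $f^{(\nu)}$. Formal series carry a hat.

Throughout, $h:=1-q$ and $\sigma f(x):=f(qx)$, so that $\theta_q=(1-\sigma)/h$. We fix integers $0=k_0<k_1<\dots<k_r$ with $r\geq1$, and set $Q_j:=q^{k_j}$. The letters $C$ and $c$ denote positive constants which do not depend on $q$, for $q$ close to $1$.

\section{$q$-calculus}\label{sec:q}
We use the notation $[s]_q=(1-q^s)/(1-q)$, $[s]_1=s$, and $(a;Q)_i=\prod_{0\leq l<i}(1-aQ^l)$ for $0<Q<1$ and $0\leq i\leq\infty$. Thus $\theta_qx^s=[s]_qx^s$. The $q$-binomial theorem \cite[Section 1.3]{GR} states that
\begin{equation}\label{eq:qbin}
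\sum_{i\geq0}\frac{(a;Q)_i}{(Q;Q)_i}u^i=\frac{(au;Q)_\infty}{(u;Q)_\infty}\qquad(|u|<1).
\end{equation}
The $q$-gamma function satisfies (see \cite[Section 1.10]{GR} and \cite[Appendix B]{K})
\begin{equation}\label{eq:gamma}
\Gamma_Q(z):=(1-Q)^{1-z}\frac{(Q;Q)_\infty}{(Q^z;Q)_\infty}\longrightarrow\Gamma(z)\qquad(Q\to1^-,\ \mathrm{Re}\,z>0).
\end{equation}
The next two facts are classical.

\begin{Lem}\label{lem:pos}
Let $0<Q'<Q<1$.
\begin{enumerate}
\item[(a)] For $|u|,|v|<1$ we have
\[
\frac{(uv;Q)_\infty}{(u;Q)_\infty(v;Q)_\infty}=\sum_{i,l\geq0}\frac{Q^{il}}{(Q;Q)_i(Q;Q)_l}u^iv^l.
\]
\item[(b)] The functions $1/(u;Q)_\infty$ and $(u;Q')_\infty/(u;Q)_\infty$ have non-negative Taylor coefficients.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) Summing over $l$ by (\ref{eq:qbin}) with $a=0$, we turn the right-hand side into
\[
\sum_i\frac{u^i}{(Q;Q)_i(Q^iv;Q)_\infty}=\frac1{(v;Q)_\infty}\sum_i\frac{(v;Q)_i}{(Q;Q)_i}u^i.
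\]
Now apply (\ref{eq:qbin}) again.

(b) We have $-\log(u;Q)_\infty=\sum_{m\geq1}u^m/(m(1-Q^m))$, and these coefficients are positive and increase with $Q$. So both functions are exponentials of series with positive coefficients.
\end{proof}

\section{Multisummability}\label{sec:multi}
We recall \'Ecalle's definition by acceleration; see \cite{MR}, \cite{Br} and \cite[Chapters 10 and 11]{B}. Put
\[
\mm_{j,1}(s):=\Gamma(s/k_j)\quad(1\leq j\leq r),\qquad \mm_{r+1,1}:=1,\qquad \frac1{\kappa_j}:=\frac1{k_j}-\frac1{k_{j+1}},
\]
where $1/k_{r+1}:=0$. Let $\mu_{j,1}$ be the measure on $(0,\infty)$ with
\[
\int\tau^s\,d\mu_{j,1}(\tau)=\frac{\mm_{j,1}(s)}{\mm_{j+1,1}(s)}\qquad(\mathrm{Re}\,s>0).
\]
For $j<r$ its density is the acceleration kernel. For $j=r$ it is the Laplace kernel $k_re^{-\tau^{k_r}}d\tau/\tau$.

\begin{Def}\label{df:multi}
A series $\hat y\in x\CC^n[[x]]$ is \emph{multisummable with levels $k_1,\dots,k_r$ in the directions of $I$} if there are $\phi_1,\dots,\phi_r\in\Oo(S(I))$ such that:
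\begin{enumerate}
\item $|\phi_j(\xi)|\leq C|\xi|\exp(C|\xi|^{\kappa_j})$ on $S(I)$;
\item the series $\sum_my_m\xi^m/\mm_{1,1}(m)$ converges near $0$, and $\phi_1$ continues its sum;
\item $\phi_{j+1}(\xi)=\int\phi_j(\xi\tau)\,d\mu_{j,1}(\tau)$ for $j<r$ and small $\xi\in S(I)$.
\end{enumerate}
Its \emph{multisum} is $y(x):=\int\phi_r(x\tau)\,d\mu_{r,1}(\tau)$, for small $x\in S(I)$.
\end{Def}

The functions $\phi_j$ and $y$ are determined by $\hat y$ and $I$. This is the usual multisummability in the multidirections $(d,\dots,d)$, $d\in I$. Our $\phi_j$ is obtained from the corresponding function of \cite{B} by applying $\theta_1/k_j$. Rational levels are reduced to integer ones by substituting a power of $x$.

\section{$q$-Borel operators and positivity}\label{sec:borel}
Let $0<q<1$. All functions of a real variable $t>0$ below are $O(t)$ as $t\to0$. For such a function $f$, and for $b(u)=\sum_ib_iu^i$ holomorphic in $D_1$, put
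\[
b(\sigma)f(t):=\sum_{i\geq0}b_if(q^it).
\]
The series converges absolutely, the map $b\mapsto b(\sigma)$ is multiplicative, and the value at $t$ depends only on the values of $f$ on $(0,t]$.

The same formula applies if $f$ is holomorphic on a domain star-shaped with respect to $0$, and $f(0)=0$. Then $b(\sigma)f$ is holomorphic on the same domain and has Taylor coefficients $b(q^m)f_m$. This is the mechanism by which $q$-factorials preserve summability in \cite{IM}.

\begin{Def}
We put $B_j:=(\sigma;Q_j)_\infty$ for $1\leq j\leq r$, and $B_{r+1}:=\mathrm{id}$. The \emph{convolution of level $k_j$} is
\[
(\phi*_j\psi)(t):=\sum_{i,l\geq0}\frac{Q_j^{il}}{(Q_j;Q_j)_i(Q_j;Q_j)_l}\phi(q^it)\psi(q^lt).
\]
\end{Def}

\begin{Prop}\label{prop:B}
For $1\leq j\leq r$:
\begin{enumerate}
\item[(a)] $B_j(x^{k_j}\theta_qf)=h^{-1}x^{k_j}B_jf$;
\item[(b)] $B_j(fg)=B_jf*_jB_jg$;
\item[(c)] $B_j^{-1}$ and $B_{j+1}B_j^{-1}$ are power series in $\sigma$ with non-negative coefficients.
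\end{enumerate}
\end{Prop}
\begin{proof}
Since $\sigma x^{k_j}=Q_jx^{k_j}\sigma$, we have
\[
B_jx^{k_j}(1-\sigma)=x^{k_j}(Q_j\sigma;Q_j)_\infty(1-\sigma)=x^{k_j}B_j.
\]
This is (a). For (b), multiply the identity of Lemma \ref{lem:pos}(a) by $(u;Q_j)_\infty(v;Q_j)_\infty$. Let $u$ and $v$ act on $f(t)g(t')$ as the dilations by $q$ in $t$ and in $t'$, and put $t'=t$. All the series converge absolutely, and $uv$ becomes $\sigma$. Part (c) is Lemma \ref{lem:pos}(b).
\end{proof}

To pass to the limit we rescale these operators. Let
\[
\eta_j:=(1-Q_j)^{1/k_j},\qquad\gamma_j:=(1-Q_j)(Q_j;Q_j)_\infty,\qquad\eta_{r+1}:=\gamma_{r+1}:=1.
\]

\begin{Def}
The \emph{$q$-Borel operator of level $k_j$} is $\Bo_jf(\xi):=\gamma_j^{-1}(B_jf)(\eta_j\xi)$.
\end{Def}

Thus $\Bo_jx^s=\xi^s/\mm_{j,q}(s)$, where $\mm_{j,q}(s):=\Gamma_{Q_j}(s/k_j)$ and $\mm_{r+1,q}:=1$. If $k_j=1$ then $\mm_{j,q}(m+1)=[m]_q!$. By Proposition \ref{prop:B},
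\begin{equation}\label{eq:mult}
\Bo_j(x^{k_j}\theta_qf)=[k_j]_q\,\xi^{k_j}\Bo_jf,
\end{equation}
and there are positive discrete measures $\lambda_{j,q}$ and $\mu_{j,q}$ on $(0,\infty)$ such that
\begin{equation}\label{eq:acc}
f(x)=\int\Bo_jf(x\tau)\,d\lambda_{j,q}(\tau),\qquad\Bo_{j+1}f(\xi)=\int\Bo_jf(\xi\tau)\,d\mu_{j,q}(\tau).
\end{equation}
Their Mellin transforms, for $\mathrm{Re}\,s>0$, are $\mm_{j,q}(s)$ and $\mm_{j,q}(s)/\mm_{j+1,q}(s)$.

\begin{Lem}\label{lem:weak}
As $q\to1$, the finite measures $\tau\,d\lambda_{j,q}$ and $\tau\,d\mu_{j,q}$ converge weakly on $(0,\infty)$ to $k_je^{-\tau^{k_j}}d\tau$ and $\tau\,d\mu_{j,1}$. Moreover $\mu_{j,1}\geq0$, and
\begin{equation}\label{eq:tail}
\liminf_{q\to1}\mu_{j,q}([T,\infty))\geq\mu_{j,1}((T,\infty))\geq c\exp(-CT^{\kappa_j})\qquad(T\geq1).
\end{equation}
\end{Lem}
\begin{proof}
By (\ref{eq:gamma}) the Mellin transforms converge on the line $\mathrm{Re}\,s=1$. L\'evy's continuity theorem in the variable $\log\tau$ gives the weak convergence. The positivity of $\mu_{j,1}$ and the first inequality follow.

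Let $a(s):=\int\tau^sd\mu_{j,1}$. Stirling's formula gives $(cs)^{s/\kappa_j}\leq a(s)\leq(Cs)^{s/\kappa_j}$ for $s\geq1$. By the Cauchy--Schwarz inequality,
\[
a(s)\leq T^{s-1}a(1)+a(2s)^{1/2}\mu_{j,1}((T,\infty))^{1/2}.
\]
Take $s=C_1T^{\kappa_j}$ with $C_1$ so large that the first term on the right is at most $a(s)/2$. Then $\mu_{j,1}((T,\infty))\geq a(s)^2/(4a(2s))\geq ce^{-Cs}$.
\end{proof}

\section{Majorants and norms}\label{sec:norms}
Fix $0<\eps\leq1$ and $S=S(I,\rho)$ with $\rho\leq1$. Put
\[
t_j:=(\eps h)^{1/k_j}\quad(1\leq j\leq r),\qquad t_{r+1}:=\infty,\qquad\hat S:=S\cup D_{t_1},
\]
and let $\chi_j$ be the indicator function of $(0,t_j)$. We take $q$ so close to $1$ that $t_r<\rho$.

Let $f\in\Oo(\hat S)$ with $f(0)=0$. On a fixed ray of $S$ we regard $f$ as a function of $t=|x|$.

\begin{Def}
The \emph{majorants} of $f$ on this ray are
\[
|f|_0(t):=\sum_m|f_m|t^m\quad(t<t_1),\qquad|f|_j:=B_j^{-1}|B_jf|\quad(1\leq j\leq r).
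\]
For real functions and $j\geq1$ we write $U\leq_jV$ if $B_j(V-U)\geq0$. We write $U\leq_0V$ if $V-U$ has non-negative Taylor coefficients.
\end{Def}

Relations involving $|f|_0$ are understood on $(0,t_1)$.

\begin{Lem}\label{lem:maj}
Let $0\leq j\leq r$.
\begin{enumerate}
\item[(a)] $U\leq_jV$ implies $U\leq_{j+1}V$, and $|B_{j+1}f|\leq B_{j+1}|f|_j$.
\item[(b)] $|f+g|_j\leq_j|f|_j+|g|_j$, \ $|fg|_j\leq_j|f|_j|g|_j$, \ and $|x^m|_j=t^m$ for $m\geq1$.
\item[(c)] $|x^{k_j}\theta_qf|_j=t^{k_j}\theta_q|f|_j$.
\end{enumerate}
\end{Lem}
\begin{proof}
Each $B_i$ multiplies $t^m$ by a positive number. This gives the formula for $|x^m|_j$, and part (a) for $j=0$. The other claims for $j=0$ are evident. For $j\geq1$, parts (a) and (c) follow from Proposition \ref{prop:B}(c) and (a). The inequality for sums is clear. Finally, the kernel of $*_j$ is positive, so
\[
|B_j(fg)|\leq|B_jf|*_j|B_jg|=B_j(|f|_j|g|_j).\qedhere
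\]
\end{proof}

We measure the majorant of each level by a truncated Laplace transform of the \emph{next} level.

\begin{Def}
For $0\leq j\leq r$ and $x\in S$ put
\[
\Lambda_jU:=B_{j+1}^{-1}(\chi_{j+1}B_{j+1}U),\qquad N_j(f;x):=(\Lambda_j|f|_j)(|x|),
\]
where $|f|_j$ is taken on the ray through $x$. For vector-valued $f$ we add these numbers over the components.
\end{Def}

The numbers $N_j(f;x)$ are finite. They make sense as soon as $f$ is holomorphic on $D_{t_1}$ and near the segment $[0,x]$. For fixed $q$ and $x$ they are continuous under locally uniform convergence. We omit $x$ when it is fixed.

\begin{Prop}\label{prop:N}
Each $N_j$ is a seminorm, with the following properties.
\begin{enumerate}
\item[(a)] $N_j(fg)\leq N_j(f)N_j(g)$ and $N_j(x^m)\leq|x|^m$ for $m\geq1$.
\item[(b)] $N_j(x^{k_i}\theta_qf)\leq\eps N_j(f)$ for $j<i\leq r$.
\item[(c)] For $j\geq1$ the functional $E_j(\psi):=(\Lambda_jB_j^{-1}\psi)(|x|)$ is positive, and
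\[
E_j(|B_jf|)=N_j(f),\qquad E_j(\chi_j|B_jf|)\leq N_{j-1}(f).
\]
\item[(d)] $|f(x)|\leq N_r(f;x)$, and $N_0(f;x)=|f|_0(|x|)$ if $|x|<t_1$.
\end{enumerate}
\end{Prop}
\begin{proof}
Suppose that $0\leq_{j+1}U$ and $0\leq_{j+1}V$. We claim that
\begin{equation}\label{eq:Lambda}
0\leq\Lambda_jU\leq U,\qquad\Lambda_j(UV)\leq\Lambda_jU\cdot\Lambda_jV,\qquad\Lambda_j(t^{k_{j+1}}\theta_qU)\leq\eps\Lambda_jU,
\end{equation}
the last inequality for $j<r$. As $\Lambda_r$ is the identity, we may assume $j<r$.

The first claim follows from the positivity of $B_{j+1}^{-1}$. For the second, a convolution at $t$ involves only values on $(0,t]$. Hence
\[
\chi_{j+1}(\phi*_{j+1}\psi)\leq(\chi_{j+1}\phi)*_{j+1}(\chi_{j+1}\psi)\qquad\text{for }\phi,\psi\geq0,
\]
and we apply $B_{j+1}^{-1}$ and Proposition \ref{prop:B}(b). The third claim follows from Proposition \ref{prop:B}(a), because $t^{k_{j+1}}/h<\eps$ for $t<t_{j+1}$.

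By (\ref{eq:Lambda}) and Lemma \ref{lem:maj}(a), $U\leq_jV$ implies $\Lambda_jU\leq\Lambda_jV$. Lemma \ref{lem:maj}(b) now shows that $N_j$ is a seminorm satisfying (a). By Lemma \ref{lem:maj}(b) and (c),
\[
|x^{k_{j+1}}\theta_qf|_j\leq_jt^{k_{j+1}}\theta_q|f|_j.
\]
This gives (b) for $i=j+1$. For larger $i$ we multiply by a power of $x$ and use (a).

The functional $E_j$ is positive by Proposition \ref{prop:B}(c). By (\ref{eq:Lambda}) and Lemma \ref{lem:maj}(a),
\[
\Lambda_jB_j^{-1}(\chi_j|B_jf|)\leq B_j^{-1}(\chi_j|B_jf|)\leq B_j^{-1}(\chi_jB_j|f|_{j-1})=\Lambda_{j-1}|f|_{j-1}.
\]
This proves (c). Part (d) holds because $|f|\leq|f|_r$, and $\Lambda_0U=U$ on $(0,t_1)$.
\end{proof}

\begin{Def}
The space $\Ho(S,\eps)$ consists of the functions $f\in\Oo(\hat S)$, scalar or vector-valued, such that $f(0)=0$ and
\[
\|f\|:=\sup_{x\in S}\ \max_{0\leq j\leq r}\frac{N_j(f;x)}{|x|}<\infty.
\]
\end{Def}

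The space and its norm depend on $q$. By Proposition \ref{prop:N},
\begin{equation}\label{eq:alg}
|f(x)|\leq\|f\|\,|x|\ \text{ on }\hat S,\qquad\|fg\|\leq\rho\|f\|\,\|g\|,\qquad\|x^m\|\leq\rho^{m-1}.
\end{equation}
The first inequality and the continuity of the $N_j$ show that $\Ho(S,\eps)$ is complete.

Let $\dot\theta_q$ be the operator which multiplies $x^m$ by $\frac{d}{dq}[m]_q$.

\begin{Lem}\label{lem:dil}
Let $S'\Subset S$, and let $\|\cdot\|'$ be the norm of $\Ho(S',\eps/2)$. For $q$ close to $1$,
\[
\|f\|'\leq\|f\|,\qquad\|\theta_qf\|'+\|\dot\theta_qf\|'\leq C\|f\|.
\]
\end{Lem}
\begin{proof}
Choose $\delta>0$ such that $(1+\delta)^{k_r}\leq2$ and $aS'\subset S$ for $|a-1|\leq\delta$. Put $f^a(x):=f(ax)$, and mark with a prime the objects defined with $\eps/2$. Dilations commute with all the $B_j$, and $\chi_j'(t)\leq\chi_j(|a|t)$. Hence $N_j'(f^a;x)\leq N_j(f;ax)$, and so $\|f^a\|'\leq|a|\,\|f\|$. For $h<\delta/2$ we conclude by the formulas
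\[
\theta_qf=\frac1{2\pi i}\oint_{|a-1|=\delta}\frac{f^a\,da}{(a-1)(a-q)},\qquad
\dot\theta_qf=\frac1{2\pi i}\oint_{|a-1|=\delta}\frac{f^a\,da}{(a-1)(a-q)^2}.\qedhere
\]
\end{proof}

\section{The linear equation}\label{sec:lin}
We return to (\ref{eq:sys}). From now on $k_1<\dots<k_r$ are the distinct positive numbers among the $\ell_\nu$. Let $P_j$ be the coordinate projection onto the components with $\ell_\nu=k_j$; the projection $P_0$ may vanish. Put $P_{\geq j}:=P_j+\dots+P_r$, and let
\[
\Delta_{j,q}(\zeta):=\text{the restriction of }\ \zeta P_j-P_{\geq j}A_q\ \text{ to the range of }P_{\geq j}.
\]
We make two assumptions.
\begin{enumerate}
\item[(H1)] As $q\to1$, $A_q\to A_1$ and $G_q\to G_1$ uniformly on a polydisc centred at the origin.
\item[(H2)] The matrices $\Delta_{j,1}(0)$ for $1\leq j\leq r$, and $\Delta_{0,1}(m)$ for integers $m\geq1$, are invertible.
\end{enumerate}
A block diagonal $A_1$ corresponds to the normal form used in \cite{Br}. We allow other matrices in order to cover scalar equations directly.

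\begin{Def}
A direction $d$ is \emph{singular} if $\det\Delta_{j,1}(te^{ik_jd})=0$ for some $j\geq1$ and $t>0$.
\end{Def}

There are finitely many singular directions modulo $2\pi$. Let $I$ be an interval whose closure contains none of them.

\begin{Lem}\label{lem:K}
There is $K\geq1$ such that, for $q$ close to $1$, we have $|A_q|\leq K$ and
\[
|\Delta_{0,q}([m]_q)^{-1}|\leq K\quad(m\geq1),\qquad|\Delta_{j,q}(x^{k_j}/h)^{-1}|\leq K\quad(j\geq1,\ x\in S(I)).
\]
\end{Lem}
\begin{proof}
For $j<r$, the diagonal block of $\Delta_{j,q}(\zeta)$ on the range of $P_{\geq j+1}$ is $\Delta_{j+1,q}(0)$, which has a bounded inverse. Its Schur complement is $\zeta+O(1)$. So $\Delta_{j,q}(\zeta)^{-1}$ is bounded for $|\zeta|\geq R_0$, with $R_0$ independent of $q$. For $j=r$ this is evident.

For $j\geq1$ the remaining values of $\zeta$ lie in a compact set on which $\Delta_{j,1}$ is invertible. For $j=0$ fix an integer $m_0>R_0$. If $q$ is close to $1$ then $[m]_q\geq R_0$ for all $m\geq m_0$, while $[m]_q\to m$ for each $m<m_0$.
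\end{proof}

Write $T_jy:=\sum_{i>j}x^{k_i}\theta_qP_iy$. On Taylor coefficients, the equation
\begin{equation}\label{eq:lin}
X\theta_qy-A_qy=f
\end{equation}
reads
\begin{equation}\label{eq:rec}
\Delta_{0,q}([m]_q)y_m=f_m-(T_0y)_m,
\end{equation}
and $(T_0y)_m$ involves only $y_1,\dots,y_{m-1}$. In the same way, (\ref{eq:sys}) has a unique formal solution $\hat y_q\in x\CC^n[[x]]$ for $q\leq1$ close to $1$, and $\hat y_q\to\hat y_1$ coefficientwise.

\begin{Lem}\label{lem:lin}
Let $\eps\leq1/(2K)$, $\rho\leq\eps/(6K^3)$ and $S=S(I,\rho)$. For $q$ close to $1$ and $f\in\Ho(S,\eps)$, equation (\ref{eq:lin}) has a unique solution $y\in\Ho(S,\eps)$. It satisfies $\|y\|\leq K_1\|f\|$, where $K_1:=(12K^2)^{r+1}$.
\end{Lem}
\begin{proof}
Let $y$ be the formal solution. Since $[m]_q\leq1/h$, it follows from (\ref{eq:rec}) that for $t<t_1$ each partial sum $s$ of $\sum|y_m|t^m$ satisfies $s\leq K|f|_0(t)+K\eps s$. Hence $y\in\Oo(D_{t_1})$. The relation
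\[
(X(x)/h-A_q)\,y(x)=X(x)y(qx)/h+f(x)
\]
continues $y$ meromorphically to $S$. Its poles lie on the finitely many rays through the zeros of the non-zero polynomial $\det(X/h-A_q)$. Fix $x\in S$ outside these rays. Then all the $N_j(y;x)$ are finite.

By (\ref{eq:rec}) and Proposition \ref{prop:N}(b), $N_0(y)\leq KN_0(f)+K\eps N_0(y)$. So $N_0(y)\leq2KN_0(f)$.

Let $j\geq1$, and split $y=y'+y''$ with $y'':=P_{\geq j}y$. Applying $B_jP_{\geq j}$ to (\ref{eq:lin}) and using Proposition \ref{prop:B}(a), we get
\[
\Delta_{j,q}(x^{k_j}/h)\,B_jy''=B_j\big(P_{\geq j}(f+A_qy')-T_jy''\big)
\]
along the ray. We invert the matrix by Lemma \ref{lem:K}, take norms, and apply $E_j$. By Proposition \ref{prop:N}(b),
\[
N_j(y'')\leq K\big(N_j(f)+KN_j(y')+\eps N_j(y'')\big).
\]
Since $K\eps\leq1/2$, this yields
\begin{equation}\label{eq:upper}
N_j(y)\leq2KN_j(f)+3K^2N_j(y').
\end{equation}

Next consider a component with $\ell_\nu<k_j$. We multiply its equation by $x^{k_j-\ell_\nu}$ and apply $B_j$:
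\[
h^{-1}x^{k_j}B_jy^{(\nu)}=B_j\big(x^{k_j-\ell_\nu}(A_qy+f)^{(\nu)}\big).
\]
Where $\chi_j$ vanishes, the factor $h^{-1}x^{k_j}$ has modulus at least $\eps$. Hence on the whole ray
\[
|B_jy^{(\nu)}|\leq\chi_j|B_jy^{(\nu)}|+\eps^{-1}\big|B_j\big(x^{k_j-\ell_\nu}(A_qy+f)^{(\nu)}\big)\big|.
\]
We apply $E_j$ and sum over these $\nu$. By Proposition \ref{prop:N}(a) and (c),
\begin{equation}\label{eq:lower}
N_j(y')\leq N_{j-1}(y)+\frac\rho\eps\big(KN_j(y)+N_j(f)\big).
\end{equation}
As $3K^3\rho/\eps\leq1/2$, inequalities (\ref{eq:upper}) and (\ref{eq:lower}) give
\[
N_j(y)\leq6K^2\big(N_{j-1}(y)+N_j(f)\big).
\]
By induction, $N_j(y;x)\leq K_1\|f\|\,|x|$ for all $j$. In particular $y$ is bounded on a dense subset of $S$, so it has no poles. The estimate therefore holds on every ray. Uniqueness follows from (\ref{eq:rec}).
\end{proof}

\section{The main result}\label{sec:main}
Two more lemmas are needed. The first solves the nonlinear equation. The second converts a bound on the norm into bounds on the $q$-Borel transforms.

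\begin{Lem}\label{lem:fix}
Let $I$ and $K$ be as in Lemma \ref{lem:K}, and let $\eps=1/(2K)$. There are $R>0$ and $0<\rho\leq\eps/(12K^3)$ such that, for $q$ close to $1$, the series $\hat y_q$ is the Taylor series of a function $y_q\in\Ho(S(I,\rho),\eps)$ with $\|y_q\|\leq R$.
\end{Lem}
\begin{proof}
Let $|G_q|\leq M_0$ on the polydisc of radius $\delta_0$, and put
\[
\mathcal M(t,w):=M_0(1-t/\delta_0)^{-1}(1-w/\delta_0)^{-n},\qquad R:=2K_1M_0.
\]
Let $\rho$ and $\rho R$ be less than $\delta_0$. Cauchy's inequalities and (\ref{eq:alg}) show that, for $\|y\|,\|z\|\leq R$,
\begin{gather*}
\|xG_q(x,y)\|\leq\mathcal M(\rho,\rho R),\\
\|xG_q(x,y)-xG_q(x,z)\|\leq\rho\,\partial_w\mathcal M(\rho,\rho R)\,\|y-z\|.
\end{gather*}
Choose $\rho$ so small that
\begin{equation}\label{eq:small}
\mathcal M(\rho,\rho R)\leq2M_0,\qquad\rho\,\partial_w\mathcal M(\rho,\rho R)\leq1/(2K_1).
\end{equation}
By Lemma \ref{lem:lin}, the map $y\mapsto(X\theta_q-A_q)^{-1}(xG_q(x,y))$ is a contraction of the closed ball of radius $R$. Its fixed point solves (\ref{eq:sys}), so its Taylor series is $\hat y_q$.
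\end{proof}

\begin{Lem}\label{lem:borel}
Let $S'=S(I',\rho')\Subset S=S(I,\rho)$ with $\rho\leq\eps/6$. For $q$ close to $1$, for $f\in\Ho(S,\eps)$ with $\|f\|\leq1$, and for $1\leq j\leq r$:
\begin{enumerate}
\item[(a)] $|\Bo_jf(\xi)|\leq C|\xi|$ on $S'$, and for $j=1$ also on $D_{\rho'}$;
\item[(b)] $\int|\Bo_jf(\xi\tau)|\,d\mu_{j,q}(\tau)\leq C|\xi|$ on $S'$;
\item[(c)] $|\Bo_jf(\zeta)|\,\mu_{j,q}([T,\infty))\leq C$ for $\zeta\in S(I')$ with $\eta_j|\zeta|<\rho'$, where $T:=1+|\zeta|/\rho'$.
\end{enumerate}
\end{Lem}
\begin{proof}
For $0\leq j\leq r$ put $\Phi_j(\xi):=(\Bo_{j+1}|f|_j)(|\xi|)$, with the majorant taken on the ray through $\xi$. Explicitly,
\[
\Phi_0(\xi)=\sum_m\frac{|f_m||\xi|^m}{\mm_{1,q}(m)},\qquad\Phi_j(\xi)=\int|\Bo_jf(\xi\tau)|\,d\mu_{j,q}(\tau)\quad(j\geq1).
\]
Since $|\Bo_jf|\leq\Phi_{j-1}$ and $\Phi_0$ is radial, (a) and (b) will follow from
\begin{equation}\label{eq:Phi}
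\Phi_j(\xi)\leq C|\xi|\quad\text{on }S',\qquad0\leq j\leq r.
\end{equation}
For $j=r$ this holds because $\Phi_r(\xi)=N_r(f;\xi)$.

Let $j<r$. We have $t_{j+1}/\eta_{j+1}=(\eps/[k_{j+1}]_q)^{1/k_{j+1}}\geq\eps/2$. So $\Phi_j$ is defined on $S(I,\eps/2)$. It is subharmonic there, being a locally uniformly convergent sum of moduli of holomorphic functions. By (\ref{eq:acc}), for $x\in S$,
\begin{equation}\label{eq:window}
\int_{[1,2]}\Phi_j(x\tau)\,d\lambda_{j+1,q}(\tau)\leq\int\chi_{j+1}(\eta_{j+1}|x|\tau)\,\Phi_j(x\tau)\,d\lambda_{j+1,q}(\tau)=N_j(f;x)\leq|x|.
\end{equation}
Fix a small $\delta>0$. For a non-negative subharmonic $u$, the sub-mean inequality on the disc of radius $\delta|\xi|$ about $\xi$ gives
\begin{equation}\label{eq:sub}
u(\xi)\leq C\int_{|a-1|<2\delta}u(a\tau\xi)\,dA(a)\qquad(1\leq\tau\leq1+\delta),
\end{equation}
where $dA$ is area measure. We take $u=\Phi_j$ and $\xi\in S'$, and integrate over $\tau$ against $\lambda_{j+1,q}$. By Lemma \ref{lem:weak}, $\lambda_{j+1,q}([1,1+\delta])\geq c$. So (\ref{eq:window}) with $x=a\xi$ gives (\ref{eq:Phi}).

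To prove (c), we use (b) on a sector $S''$ with $S'\Subset S''\Subset S$, and decrease $\delta$ accordingly. Let $\tau_0\geq T$, so that $\zeta/\tau_0\in S'$. Apply (\ref{eq:sub}) to $u=|\Bo_jf|$ at $\zeta$, with $\tau/\tau_0$ in place of $\tau$, and integrate over $\tau$ against $\mu_{j,q}$. We obtain
\[
|\Bo_jf(\zeta)|\,\mu_{j,q}([\tau_0,(1+\delta)\tau_0])\leq C\int_{|a-1|<2\delta}\Phi_j(a\zeta/\tau_0)\,dA(a)\leq C\frac{|\zeta|}{\tau_0}.
\]
It remains to sum over $\tau_0=T(1+\delta)^i$, $i\geq0$.
\end{proof}

\begin{Thm}[The main theorem]\label{th:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $I$ be an interval whose closure contains no singular direction. Then there are $\rho>0$ and $q_0<1$ with the following properties.
\begin{enumerate}
\item[(i)] For $q_0<q<1$ the formal solution $\hat y_q$ of (\ref{eq:sys}) converges. Its sum $y_q$ continues holomorphically to $S(I,\rho)$, where $|y_q(x)|\leq C|x|$.
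\item[(ii)] The series $\hat y_1$ is multisummable with levels $k_1,\dots,k_r$ in the directions of $I$. If $y_1$ is its multisum, then $y_q\to y_1$ uniformly on $S(I,\rho)$ as $q\to1$.
\item[(iii)] Suppose that $A_q$ and $G_q$ are of class $C^1$ in $q$ up to $q=1$, the latter in the supremum norm on the polydisc. Then
\[
|y_q(x)-y_1(x)|\leq C(1-q)|x|\qquad\text{on }S(I,\rho).
\]
\end{enumerate}
\end{Thm}
\begin{proof}
We apply Lemma \ref{lem:fix} to an interval slightly larger than $I$, and obtain a sector $S_0$ with $\|y_q\|\leq R$ in $\Ho(S_0,\eps)$. Choose sectors
\[
S(I,\rho)\Subset S_2=S(I_2,\rho_2)\Subset S_1\Subset S_0.
\]
Part (i) follows from (\ref{eq:alg}).

\smallskip
(ii) By Lemma \ref{lem:dil} and (\ref{eq:alg}), the functions $y_q$ and $x^{k_j}\theta_qy_q$ are bounded in $\Ho(S_1,\eps/2)$. So Lemma \ref{lem:borel} applies to them with $S'=S_2$. Put $\phi_{j,q}:=\Bo_jy_q$ for $1\leq j\leq r+1$, so that $\phi_{r+1,q}=y_q$.

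For $j\leq r$ we have $\eta_j\to0$, so the domain of $\phi_{j,q}$ eventually contains any given bounded part of $S(I_2)$. By Lemma \ref{lem:borel}(c) and (\ref{eq:tail}), the $\phi_{j,q}$ are uniformly bounded on each such part.

Take any sequence $q\to1$. By Montel's theorem, along a subsequence, $\phi_{j,q}\to\phi_j$ locally uniformly on $S(I_2)$ for $j\leq r$, and $y_q\to\phi_{r+1}$ locally uniformly on $S_2$. We check the conditions of Definition \ref{df:multi}.

Condition (1) follows from Lemma \ref{lem:borel}(a) and (c), together with (\ref{eq:tail}).

The functions $\phi_{1,q}$ are uniformly bounded on $D_{\rho_2}$. By (\ref{eq:gamma}) and the coefficientwise convergence of $\hat y_q$, their Taylor coefficients tend to those of the series in condition (2). This proves (2).

Fix $\xi\in S_2$ and $1\leq j\leq r$. By (\ref{eq:acc}),
\begin{equation}\label{eq:pass}
\phi_{j+1,q}(\xi)=\int\frac{\phi_{j,q}(\xi\tau)}\tau\,\tau\,d\mu_{j,q}(\tau).
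\end{equation}
On each interval $(0,T]$ the functions $\phi_{j,q}(\xi\tau)/\tau$ are uniformly bounded and converge locally uniformly. The measures $\tau\,d\mu_{j,q}$ converge weakly, by Lemma \ref{lem:weak}. To control large $\tau$, we apply Lemma \ref{lem:borel}(b) to $x^{k_j}\theta_qy_q$. In view of (\ref{eq:mult}) we get
\[
\int\tau^{k_j}|\phi_{j,q}(\xi\tau)|\,d\mu_{j,q}(\tau)\leq C|\xi|^{1-k_j}.
\]
The same bound holds in the limit, by lower semicontinuity. So the part $\tau>T$ of (\ref{eq:pass}), and of the limiting integral, is $O(T^{-k_j})$ uniformly in $q$. Letting first $q\to1$ and then $T\to\infty$, we obtain
\[
\phi_{j+1}(\xi)=\int\phi_j(\xi\tau)\,d\mu_{j,1}(\tau).
\]
For $j<r$ this is condition (3). For $j=r$ it says that $\phi_{r+1}$ is the multisum $y_1$.

The limit does not depend on the subsequence, so $y_q\to y_1$ locally uniformly on $S_2$. The bound $|y_q(x)|\leq C|x|$ makes the convergence uniform on $S(I,\rho)$.

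\smallskip
(iii) Denote derivatives in $q$ by a dot. The coefficients of $\hat y_q$ are of class $C^1$ in $q$. Their derivatives form the unique formal solution, without constant term, of
\begin{equation}\label{eq:z}
X\theta_qz-A_qz-x\,\partial_yG_q(x,y_q)z=\dot A_qy_q+x\dot G_q(x,y_q)-X\dot\theta_qy_q.
\end{equation}
The right-hand side is bounded in $\Ho(S_1,\eps/2)$, by Lemma \ref{lem:dil} and the estimate from the proof of Lemma \ref{lem:fix}. The radius in Lemma \ref{lem:fix} was chosen so that Lemma \ref{lem:lin} also applies in this space. By (\ref{eq:small}), the operator $z\mapsto x\,\partial_yG_q(x,y_q)z$ has norm at most $1/(2K_1)$ there. Hence (\ref{eq:z}) has a solution $z_q\in\Ho(S_1,\eps/2)$ of bounded norm, and $|z_q(x)|\leq C|x|$.

Let $q<q'<1$. The functions $z_p$, $p\in[q,q']$, are uniformly bounded on the union of $S_1$ and a fixed disc. Their Taylor coefficients are continuous in $p$, so by Vitali's theorem $z_p$ is continuous in $p$. The functions $\int_q^{q'}z_p\,dp$ and $y_{q'}-y_q$ have the same Taylor series, and hence coincide on $S_1$. Thus $|y_{q'}(x)-y_q(x)|\leq C(q'-q)|x|$. Let $q'\to1$.
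\end{proof}

\begin{Rem}
Singular directions cannot in general be included. Suppose that the multisums on the two sides of a singular direction $d$ are not analytic continuations of each other. By Montel's theorem and (ii), no sequence of the $y_q$ with $q\to1$ is holomorphic and uniformly bounded on a fixed sector containing the direction $d$.
\end{Rem}

\begin{Ex}
For $x\theta_qy=y-x$ the singular direction is $0$, and $\Bo_1y_q=\xi/(1-\xi)$. Hence
\[
y_q(x)=\sum_{m\geq0}[m]_q!\,x^{m+1}=h\,(q;q)_\infty\sum_{i\geq0}\frac1{(q;q)_i}\,\frac{q^ix}{h-q^ix}.
\]
The poles $hq^{-i}$ fill the singular ray as $q\to1$. This is the example studied in \cite{DZ}.
\end{Ex}

\section{Scalar equations}\label{sec:scalar}
Let $F_1(x,Y_0,\dots,Y_n)$ be holomorphic at the origin, and let $\hat y_1\in x\CC[[x]]$ solve (\ref{eq:scalar}) with $q=1$. Put
\[
a_i:=\partial_{Y_i}F_1(x,\hat y_1,\dots,\theta_1^n\hat y_1),
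\]
and assume that $a_n\neq0$.

\begin{Rem}
As is well known, this is no restriction. Take a non-trivial equation for $\hat y_1$ of minimal order $n$. If all the $\partial_{Y_n}^lF_1$ vanished along $\hat y_1$, then the coefficients of $F_1$ as a series in $Y_n$ would give an equation of lower order. So we may replace $F_1$ by the derivative which precedes the first non-vanishing one.
\end{Rem}

Let $w:=\min_i\ord a_i$. The \emph{Newton polygon} is the largest non-decreasing convex sequence $0=v_0\leq\dots\leq v_n$ with $w+v_i\leq\ord a_i$. Its slopes are $\ell_i:=v_{i+1}-v_i$, $0\leq i<n$. Let $c_i$ be the coefficient of $x^{w+v_i}$ in $a_i$. If all slopes vanish then $\hat y_1$ converges \cite{M}, so we assume that $\ell_{n-1}>0$.

An edge of slope $k>0$ over $[\alpha,\beta]$ has the \emph{characteristic polynomial} $\sum_{i=\alpha}^\beta c_i\zeta^{i-\alpha}$, with $c_\alpha c_\beta\neq0$. A direction $d$ is \emph{singular} if, for some such edge, this polynomial has a root of argument $kd$. Let $i_0$ be the last index with $v_{i_0}=0$. The \emph{indicial polynomial} is $\Pi(\zeta):=\sum_{i\leq i_0}c_i\zeta^i$, and $c_{i_0}\neq0$. We fix an integer $M$ such that
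\begin{equation}\label{eq:M}
M>w+2v_n\qquad\text{and}\qquad\Pi(\zeta)\neq0\ \text{ for real }\zeta\geq M.
\end{equation}

\begin{Def}
A family $(F_q,\hat y_q)$, for $q<1$ close to $1$, is an \emph{admissible deformation} if:
\begin{enumerate}
\item $F_q\to F_1$ uniformly on a polydisc centred at the origin;
\item $\hat y_q\in x\CC[[x]]$ solves (\ref{eq:scalar}), and $\hat y_q\to\hat y_1$ coefficientwise;
\item $\ord\partial_{Y_i}F_q(x,\hat y_q,\dots,\theta_q^n\hat y_q)\geq w+v_i$ for all $i$.
\end{enumerate}
It is \emph{smooth} if $F_q$ and the coefficients of $\hat y_q$ are of class $C^1$ in $q$ up to $q=1$.
\end{Def}

The last condition says that the deformation does not enlarge the Newton polygon. The choice $F_q=F_1$ is not always possible: $\theta_1y=2y$ has the solution $x^2$, but $[2]_q\neq2$. It is enough, however, to leave finitely many monomials undeformed.

\begin{Prop}
Let $p$ be the Taylor polynomial of $\hat y_1$ of degree $M$, and put
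\[
F_q(x,Y):=F_1\big(x,(Y_i+\theta_1^ip-\theta_q^ip)_{0\leq i\leq n}\big).
\]
For $q$ close to $1$, equation (\ref{eq:scalar}) has a unique formal solution $\hat y_q=p+O(x^{M+1})$. The family $(F_q,\hat y_q)$ is a smooth admissible deformation.
\end{Prop}
\begin{proof}
For $y=p+z$ with $z=O(x^{M+1})$, the equation is $F_1(x,(\theta_1^ip+\theta_q^iz)_i)=0$. Its left-hand side is $O(x^{M+w+1})$ for all such $z$, because it vanishes for $q=1$ and $z=\hat y_1-p$. For $m>M$, the coefficient of $x^{w+m}$ is $\Pi([m]_q)z_m$ plus a polynomial in $q$ and the preceding coefficients of $z$. For $q$ close to $1$ we have $[m]_q\geq[M+1]_q\geq M$. So (\ref{eq:M}) determines every $z_m$ as a smooth function of $q$. Finally, the series in condition (3) is congruent to $a_i$ modulo $x^{M+1}$.
\end{proof}

\begin{Thm}\label{th:scalar}
Let $(F_q,\hat y_q)$ be an admissible deformation, and let $I$ be an interval whose closure contains no singular direction. Then $\hat y_q$ converges for $q<1$ close to $1$, and its sum continues to a sector $S(I,\rho)$ which does not depend on $q$. As $q\to1$, it tends uniformly on this sector to the multisum of $\hat y_1$, whose levels are the positive slopes of the Newton polygon. For a smooth deformation the error is $O((1-q)|x|)$.
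\end{Thm}
\begin{proof}
The substitution $x=\tilde x^l$, $q=\tilde q^{\,l}$ turns $\theta_q$ into $\theta_{\tilde q}/[l]_{\tilde q}$. It preserves admissibility, multiplies the slopes by $l$, and matches the singular directions. So we may assume that the $v_i$ are integers, and we choose $M$ as in (\ref{eq:M}) for the new equation.

Let $p_q$ be the Taylor polynomial of $\hat y_q$ of degree $M$, and put
\[
u_i:=x^{v_i-M}\theta_q^i(\hat y_q-p_q)\in x\CC[[x]],\qquad0\leq i\leq n.
\]
Since $\theta_qx^s=x^s([s]_q+q^s\theta_q)$ as operators,
\begin{equation}\label{eq:chain}
x^{\ell_i}\theta_qu_i=q^{v_i-M}u_{i+1}+[v_i-M]_q\,x^{\ell_i}u_i\qquad(0\leq i<n).
\end{equation}

Expand $F_q(x,(\theta_q^ip_q+x^{M-v_i}u_i)_i)$ in powers of $u$. By admissibility, the coefficient of $u_i$ is $x^{M+w}(c_{i,q}+O(x))$, with $c_{i,q}\to c_i$. The nonlinear terms are divisible by $x^{2(M-v_n)}$, and hence by $x^{M+w+1}$. The equation holds and $u(0)=0$, so the term free of $u$ is also divisible by $x^{M+w+1}$. We divide by $x^{M+w}$ and use the implicit function theorem:
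\begin{equation}\label{eq:un}
u_n=-\sum_{i<n}\frac{c_{i,q}}{c_{n,q}}u_i+xg_q(x,u_0,\dots,u_{n-1}).
\end{equation}
Here $g_q\to g_1$ uniformly on a polydisc. Equations (\ref{eq:chain}) and (\ref{eq:un}) form a system (\ref{eq:sys}) for $(u_0,\dots,u_{n-1})$, which satisfies (H1). If the deformation is smooth, the system is of class $C^1$ in $q$.

Consider the edge of slope $k_j>0$, over $[\alpha,\beta]$. Extend a vector $(u_\alpha,\dots,u_{n-1})$ by the number $u_n$ for which $\sum_{i=\alpha}^nc_iu_i=0$. The vector lies in the kernel of $\Delta_{j,1}(\zeta)$ if and only if
\[
u_{i+1}=\zeta u_i\quad(\alpha\leq i<\beta),\qquad u_{i+1}=0\quad(\beta\leq i<n).
\]
A non-zero solution exists exactly when $\zeta$ is a root of the characteristic polynomial of the edge. So $\Delta_{j,1}(0)$ is invertible, and the two notions of singular direction agree. In the same way, $\Delta_{0,1}(m)$ is invertible if and only if $\Pi(m+M)\neq0$. Thus (H2) holds. We apply Theorem \ref{th:main} and recall that $\hat y_q=p_q+x^Mu_0$.
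\end{proof}

For a linear equation with coefficients independent of $q$, condition (3) is automatic. After subtracting the constant term of the solution, we obtain confluence with no Fuchsian or non-resonance hypothesis and with any number of levels.

\begin{Cor}
Let $a_0,\dots,a_n,f$ be holomorphic at the origin, with $a_n\neq0$, and suppose that the Newton polygon has a positive slope. Let $\hat y_q\in\CC[[x]]$ solve $\sum_ia_i(x)\theta_q^iy=f(x)$ and tend coefficientwise to $\hat y_1$. Then $\hat y_q$ converges for $q<1$ close to $1$. On a sufficiently small sector around any non-singular direction, its sum tends to the multisum of $\hat y_1$.
\end{Cor}

\begin{Ex}
The substitution $U(s)=s^{1/2}u(x)$, $x=\frac54s^{-5/4}$, transforms the first Painlev\'e equation $U''=6U^2-s$ into the case $q=1$ of
\[
x^2\theta_q^2u=6u^2-1+\tfrac4{25}x^2u.
\]
For every $q$ there is a unique formal solution with $u(0)=1/\sqrt6$, and its coefficients are polynomials in $q$. With $y=u-u(0)$ this is a smooth admissible deformation. The only slope is $1$, and the characteristic polynomial is $\zeta^2-2\sqrt6$. For $q<1$ close to $1$ the series therefore converges. On small proper subsectors of the upper and lower half-planes, its sum approximates the two Borel sums of the divergent Painlev\'e series with error $O(1-q)$.
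\end{Ex}

\end{document}
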